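\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Abs}[1]{{\left|{#1}\right|}}
\newcommand{\Set}[1]{{\left\{{#1}\right\}}}
\newcommand{\inner}[2]{{\langle #1, #2 \rangle}}
\newcommand{\vol}{{\rm vol\,}}
\newcommand{\ft}[1]{\widehat{#1}}
\newcommand{\Qed}{\hfill$\blacksquare$\medskip}

\newcounter{mysec}
\newcommand{\mysection}[1]{\vskip 0.25in\refstepcounter{mysec}%
  \centerline{\large\bf \S\themysec.\ {#1}}\par\nopagebreak\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{dfn}{Definition}
\renewcommand{\refname}{\vspace{-2em}}

\begin{document}

\begin{center}
{\Large\bf Spectral convex domains are symmetric:\\[2pt]
a proof by Parseval's identity}\\
\ \\
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Kolountzakis proved that if $\Omega\subset\RR^d$ is a convex domain with no
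center of symmetry, then $L^2(\Omega)$ has no orthogonal basis of exponentials.
We give a short elementary proof. The Brunn--Minkowski inequality is used as in
the original argument, but all of the Fourier analysis is replaced by adding up
finitely many instances of Parseval's identity.
\end{abstract}

\mysection{Introduction}\label{sec:intro}

Throughout, $\Omega\subset\RR^d$ is a bounded open set of volume $1$.
For $\lambda\in\RR^d$ and $f\in L^1(\RR^d)$ put
$$
e_\lambda(x)=\exp 2\pi i\inner{\lambda}{x},
\qquad
\ft f(\lambda)=\int_{\RR^d} f\,\overline{e_\lambda}.
$$

\begin{dfn}
A set $\Lambda\subset\RR^d$ is a {\em spectrum} of $\Omega$ if the functions
$e_\lambda$, $\lambda\in\Lambda$, form an orthonormal basis of $L^2(\Omega)$.
We call $\Omega$ {\em spectral} if it has a spectrum.
\end{dfn}

\noindent{\bf Remark:}
Translating $\Omega$ changes each $e_\lambda$ by a constant factor of modulus
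$1$. Translating $\Lambda$ multiplies all the $e_\lambda$ by one function of
modulus $1$. Neither operation affects the basis property, so we are free to
assume that $0\in\Omega$ and $0\in\Lambda$.

\medskip
Fuglede \cite{F74} conjectured that the spectral sets are exactly the sets that
tile $\RR^d$ by translations. This is false in general, as Tao \cite{T04} first
showed, but Lev and Matolcsi \cite{LM22} proved it for convex domains.
Our subject is the following earlier step in the convex case.

\begin{theorem}[Kolountzakis \cite{K00}]\label{th:main}
No non-symmetric, convex, bounded open set $\Omega\subset\RR^d$ of volume $1$
is spectral.
\end{theorem}

Here {\em non-symmetric} means that there is no $x_0\in\RR^d$ with
$2x_0-\Omega=\Omega$; equivalently, $-\Omega$ is not a translate of $\Omega$.

The proof in \cite{K00}, also presented in the surveys \cite{K04,K24},
compares $\Omega$ with the symmetrized domain
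$$
H=\tfrac12(\Omega-\Omega).
$$
If $\Omega$ is non-symmetric then $\vol H>1$, by the Brunn--Minkowski
inequality. The work lies in showing that a spectrum $\Lambda$ rules this out.
In \cite{K00} the basis property is rewritten as a tiling by
$|\ft{\one_\Omega}|^2$. Wiener's theorem on absolutely convergent Fourier series
then restricts the support of the distributional Fourier transform of
$\sum_{\lambda\in\Lambda}\delta_\lambda$. A converse theorem turns this
restriction into a second tiling, whose level is found from the density of
$\Lambda$.

Kolountzakis, Lev and Matolcsi \cite[\S4]{KLM23} give a brief derivation, which
starts from the autocorrelation measure of $\Lambda$ constructed in
\cite[Theorem 3.1]{LM22} and from the properties of its Fourier transform.
For polytopes there is a different proof, by asymptotics of $\ft{\one_\Omega}$
\cite{KP02}. Recently Huang \cite[\S13.1]{H26} obtained a quantitative form of
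Theorem \ref{th:main} by comparing optimal sampling densities for $\Omega$ and
$H$, and Chen and Zheng \cite{CZ26} extended the theorem to Riesz bases, using
traces on von Neumann algebras.

The proof below needs no distributions, tilings, densities, smoothing or weak
limits. It rests on one observation. Although $H$ need not fit in a translate
of $\Omega$, any {\em two} of its points do, and two at a time is enough because
Parseval's identity is sesquilinear.

The comparison with a slightly shrunken copy of $H$, and the final step of
keeping only the term $\lambda=0$, are taken from \cite{K00}. The use of $H$
goes back to the classical proof of Minkowski's theorem that convex tiles are
symmetric (see \cite[\S3.2]{K04}). Restricting to pieces of a domain and
translating them is a familiar device for Fourier frames; see for instance
\cite{DL14}. What is new here, as far as we know, is the direct passage from
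$\Omega$ to $H$ through pairs of pieces.

That passage is carried out in \S\ref{sec:parseval}, and Theorem \ref{th:main}
is deduced in \S\ref{sec:main}.

\mysection{Parseval's identity on the symmetrized domain}\label{sec:parseval}

Let $\Lambda$ be a spectrum of $\Omega$. If $f,g\in L^2(\RR^d)$ both vanish
outside the same translate of $\Omega$, then
\begin{equation}\label{parseval}
\int_{\RR^d} f\,\overline g
=\sum_{\lambda\in\Lambda}\ft f(\lambda)\,\overline{\ft g(\lambda)},
\end{equation}
and the series converges absolutely. For $\Omega$ itself this is Parseval's
identity. Translating $f$ and $g$ by the same vector multiplies $\ft f(\lambda)$
and $\ft g(\lambda)$ by the same number of modulus $1$, so it changes neither
the integral nor any term of the series.

\begin{theorem}\label{th:transfer}
Suppose that $\Omega$ is convex and has spectrum $\Lambda$, and let $0<\rho<1$.
If $f\in L^2(\RR^d)$ vanishes outside $\rho H$, then
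$$
\int_{\RR^d}\Abs{f}^2=\sum_{\lambda\in\Lambda}\big|\ft f(\lambda)\big|^2 .
$$
\end{theorem}

\noindent{\bf Proof.}
Any two points $x=\frac12(a-b)$ and $x'=\frac12(a'-b')$ of $H$, where
$a,b,a',b'\in\Omega$, lie in a common translate of $\Omega$. Indeed, with
$t=-\frac12(b+b')$, convexity gives
\begin{equation}\label{two-points}
x=\frac{a+b'}{2}+t\in\Omega+t,
\qquad
x'=\frac{a'+b}{2}+t\in\Omega+t .
\end{equation}

We may assume that $0\in\Omega$, since translating $\Omega$ does not change $H$.
Then $(1-\rho)\Omega$ contains a ball of some radius $\epsilon>0$ about $0$.
Using a grid, partition the bounded set $\rho H$ into nonempty measurable pieces
$A_1,\ldots,A_N$ of diameter less than $\epsilon$. Choose $x_j\in H$ with
$\rho x_j\in A_j$, so that $A_j\subseteq\rho x_j+(1-\rho)\Omega$.
For each pair $j,k$, \eqref{two-points} provides a $t$ with
$x_j,x_k\in\Omega+t$. Hence, by convexity,
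$$
A_j\cup A_k\ \subseteq\ \rho(\Omega+t)+(1-\rho)\Omega\ =\ \Omega+\rho t .
$$
So \eqref{parseval} applies to every pair of the functions $f_j=f\one_{A_j}$.
Adding these $N^2$ identities and using $f=\sum_j f_j$, we get
$$
\int_{\RR^d}\Abs f^2
=\sum_{j,k=1}^N\int_{\RR^d} f_j\,\overline{f_k}
=\sum_{\lambda\in\Lambda}\sum_{j,k=1}^N
   \ft{f_j}(\lambda)\,\overline{\ft{f_k}(\lambda)}
=\sum_{\lambda\in\Lambda}\big|\ft f(\lambda)\big|^2 .
$$
\Qed

\mysection{Proof of the main result}\label{sec:main}

Like \cite{K00}, we use the Brunn--Minkowski inequality with its equality case
\cite[\S7.1]{S14}. The following form suffices.

\medskip\noindent{\bf Theorem} (Brunn--Minkowski)\\
{\em If $X,Y\subset\RR^d$ are nonempty bounded open convex sets, then
$$
\vol\tfrac12(X+Y)\ \ge\ \sqrt{\vol X\cdot\vol Y},
$$
and the inequality is strict unless $Y$ is a translate of $X$.}

\medskip\noindent{\bf Proof of Theorem \ref{th:main}.}
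Suppose that $\Lambda$ is a spectrum of $\Omega$, with $0\in\Lambda$.
Since $-\Omega$ is not a translate of $\Omega$, the Brunn--Minkowski inequality
gives $\vol H>1$. Choose $\rho\in(0,1)$ such that $A=\rho H$ still has
$\vol A>1$. By Theorem \ref{th:transfer} with $f=\one_A$,
$$
\vol A=\sum_{\lambda\in\Lambda}\big|\ft{\one_A}(\lambda)\big|^2
\ \ge\ \big|\ft{\one_A}(0)\big|^2=(\vol A)^2 ,
$$
which contradicts $\vol A>1$.
\Qed

\noindent{\bf Remark:}
The one geometric fact we have quoted is itself elementary. For completeness we
recall its classical proof, due to Kneser and S\"uss (see \cite[\S7.1]{S14}).

For $d=1$ it is the inequality between the arithmetic and geometric means.
Let $d\ge2$ and assume the inequality in dimension $d-1$. Translate $X$ and $Y$
so that their centroids are at $0$, put $Z=\frac12(X+Y)$, and fix a unit vector
$u$. Let $v_X(r)$ be the $(d-1)$-dimensional volume of the section
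$\Set{x\in X:\ \inner xu=r}$. By convexity, $v_X$ is positive and continuous on
the open interval where the section is nonempty. For $0<s<1$ define $\alpha(s)$
by
$$
\vol\Set{x\in X:\ \inner xu<\alpha(s)}=s\,\vol X .
$$
Then $\alpha$ is $C^1$ and $\alpha'=\vol X/v_X(\alpha)$. Define $v_Y$ and $v_Z$
in the same way, let $\beta$ be the analogue of $\alpha$ for $Y$, and put
$\gamma=\frac12(\alpha+\beta)$. The section of $Z$ at height $\gamma(s)$
contains half the sum of the sections of $X$ at $\alpha(s)$ and of $Y$ at
$\beta(s)$. By induction $v_Z(\gamma)\ge\sqrt{v_X(\alpha)\,v_Y(\beta)}$, and so
$$
\vol Z\ \ge\ \int_0^1 v_Z(\gamma)\,\gamma'\,ds
\ \ge\ \sqrt{\vol X\cdot\vol Y}
   \int_0^1\frac{\alpha'+\beta'}{2\sqrt{\alpha'\beta'}}\,ds
\ \ge\ \sqrt{\vol X\cdot\vol Y}.
$$
Equality forces $\alpha'=\beta'$. We also have
$\int_0^1\alpha\,ds=(\vol X)^{-1}\int_X\inner xu\,dx=0$, and likewise
$\int_0^1\beta\,ds=0$, so in that case $\alpha=\beta$. Letting $s\to1$ gives
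$\sup_{x\in X}\inner xu=\sup_{y\in Y}\inner yu$. Since this holds for every $u$,
the open convex sets $X$ and $Y$ coincide.

\mysection{Bibliography}

\begin{thebibliography}{KLM23}

\bibitem[CZ26]{CZ26} M.-L. Chen and J. Zheng,
Exponential Riesz bases on convex bodies and cylinders,
preprint (2026), arXiv:2612.33279.

\bibitem[DL14]{DL14} D.E. Dutkay and C.-K. Lai,
Uniformity of measures with Fourier frames,
Adv.\ Math.\ {\bf 252} (2014), 684--707.

\bibitem[F74]{F74} B. Fuglede,
Commuting self-adjoint partial differential operators and a group theoretic
problem, J. Funct.\ Anal.\ {\bf 16} (1974), 101--121.

\bibitem[H26]{H26} X. Huang,
Redundancy in exponential sampling on nonspectral sets,
preprint (2026), arXiv:2612.28816.

\bibitem[K00]{K00} M.N. Kolountzakis,
Non-symmetric convex domains have no basis of exponentials,
Illinois J. Math.\ {\bf 44} (2000), 542--550.

\bibitem[K04]{K04} M.N. Kolountzakis,
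The study of translational tiling with Fourier Analysis,
in {\em Fourier Analysis and Convexity}, Birkh\"auser, Boston, 2004, 131--187.

\bibitem[K24]{K24} M.N. Kolountzakis,
Orthogonal Fourier Analysis on domains, arXiv:2408.15361 (2024).

\bibitem[KLM23]{KLM23} M.N. Kolountzakis, N. Lev and M. Matolcsi,
Spectral sets and weak tiling,
Sampl.\ Theory Signal Process.\ Data Anal.\ {\bf 21} (2023), arXiv:2209.04540.

\bibitem[KP02]{KP02} M.N. Kolountzakis and M. Papadimitrakis,
A class of non-convex polytopes that admit no orthonormal basis of exponentials,
Illinois J. Math.\ {\bf 46} (2002), 1227--1232.

\bibitem[LM22]{LM22} N. Lev and M. Matolcsi,
The Fuglede conjecture for convex domains is true in all dimensions,
Acta Math.\ {\bf 228} (2022), 385--420.

\bibitem[S14]{S14} R. Schneider,
{\em Convex Bodies: The Brunn--Minkowski Theory}, second edition,
Cambridge University Press, 2014.

\bibitem[T04]{T04} T. Tao,
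Fuglede's conjecture is false in 5 and higher dimensions,
Math.\ Res.\ Lett.\ {\bf 11} (2004), 251--258.

\end{thebibliography}

\end{document}
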